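# The conversion limit of cavity optomagnonics and its attainment with spin-orbit coupled photons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the best microwave–optical photon conversion that magnon-induced Brillouin scattering can provide in a given ferromagnet at a given pump intensity. The limit follows from the Maxwell and Landau–Lifshitz–Gilbert equations. It holds for every passive geometry, magnetic texture and number of modes, with Stokes scattering and thermal noise included. It is set by the magneto-optical rotation per absorption length and by the number of pump photons absorbed per spin in a magnon lifetime. A thin film in the spin-orbit coupled field of a lossless resonator attains the limit asymptotically. We also find the least pump energy that a pulsed conversion must dissipate. In yttrium iron garnet, direct transmission of quantum information requires an absorbed pump power of the order of 1 μW per cubic micrometre.

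---

Light crossing a transparent ferromagnet can absorb or emit a magnon, and the magnon can in turn be exchanged for a microwave photon. Cavity optomagnonics enhances this Brillouin scattering with optical resonances, with the aim of linking microwave quantum circuits to optical fibres. In one of the first experiments, Osada *et al.* [1] coupled whispering gallery modes (WGMs) of an yttrium iron garnet (YIG) sphere to its uniform (Kittel) magnon mode. They found a strongly nonreciprocal signal and related it to the spin-orbit coupling of the photons. They measured a conversion efficiency of $7\times10^{-14}$ and projected $3\times10^{-2}$ for an improved resonator.

Parallel and later work reached triple resonance [2,3], clarified the selection rules [4], and raised the measured efficiency to the order of $10^{-8}$ [5,6]. Much stronger couplings have been predicted for surface magnons [7], vortices and optomagnonic crystals [8], epsilon-near-zero media [9], and microdisks [10,11]. The most recent disk design predicts 25% at about 10 mW of pump power [11]. Each of these results concerns a particular structure.

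Here we optimize over all structures at once. We prove a limit on efficiency and noise that contains only material constants and the pump intensity, and we construct a device that reaches it. The closest earlier result is the bound of Sharma *et al.* [7] on the coupling constant between two prescribed WGMs and a circularly precessing magnon. That bound grows as the modes shrink, and its authors note that it diverges for strongly elliptical precession, so it does not limit the efficiency.

We note that shape-independent bounds based on absorption are known for linear scattering [12] and for Raman scattering and harmonic generation [13]. The algebraic form of Eq. (3) below is also familiar as the optimum for two given lossy resonators [14]. What is new is that this optimum, evaluated with a local material constant, governs every optomagnonic converter, including those with gain. The work is entirely analytical.

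We consider a magnet of any shape and equilibrium texture, embedded in any passive linear optical and microwave structure. The structure may be nonreciprocal. A pump of frequency $\omega_p$ couples microwaves at $\Omega$ to the anti-Stokes and Stokes sidebands at $\omega_p\pm\Omega$, and the pumped state is assumed stable. The magnet has spin density $s$ (in units of $\hbar$), power absorption coefficient $\alpha$, and Gilbert damping $\alpha_G$, and we write $\gamma=2\alpha_G\Omega$. Its magneto-optical rotation per unit length is $\theta$, the Faraday constant plus the Cotton–Mouton constant if that effect is retained. Let $p$ be the largest number of pump photons absorbed per unit volume and time anywhere in the magnet. We define the *material cooperativity*

$$
C=\left(\frac{2\theta}{\alpha}\right)^{2}\frac{p}{\gamma s}. \tag{1}
$$

A converter between microwaves and anti-Stokes light is described by its photon-number efficiency $\eta$ and by the mean number $N$ of noise photons in its output mode. Stokes scattering provides gain and can make $\eta$ large, but it also adds noise. The meaningful quantity is therefore $\tau=\eta-N$, the transmissivity of the pure loss that remains when the amplification is factored out [15]. Let the bath responsible for Gilbert damping have thermal occupation at least $\bar n$. In Supplement A we prove that every converter with $\tau>0$ satisfies

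$$
C\ge\frac{4\tau(1+\bar n)}{(1-\tau)^2}\quad\text{(microwave to light)},\qquad
C\ge\frac{4(\tau+\bar n)}{(1-\tau)^2}\quad\text{(light to microwave)}. \tag{2}
$$

For $\bar n=0$ both conditions become

$$
\eta-N\le\frac{\sqrt{1+C}-1}{\sqrt{1+C}+1}. \tag{3}
$$

When Stokes scattering is negligible, the right side of Eq. (3) bounds $\eta$ itself at any temperature. When only the Kittel mode takes part, $p$ may be replaced by its average over the magnet volume $V$. This average is at most $P/(\hbar\omega_pV)$ for an incident pump power $P$.

The limit arises because conversion happens only where the sideband field and the precession are both present. At those same points the sideband is absorbed and the precession is damped. The conversion rate therefore cannot exceed $\sqrt C$ times the geometric mean of the two loss rates.

This shows what the proposed enhancements can achieve. A smaller magnet lowers the power needed to reach a given $p$, but not the required $p$. Elliptical precession increases the coupling constant, but it increases the Gilbert loss as well. The real part of the permittivity does not enter the proof, so an epsilon-near-zero medium offers no advantage at equal $p$ and equal ratio of gyrotropy to absorption.

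Equation (2) also gives thresholds for quantum operation. The direct conversion channel has zero quantum capacity unless

$$
C>8(1+\bar n)\quad\text{(microwave to light)},\qquad C>8(1+2\bar n)\quad\text{(light to microwave)}. \tag{4}
$$

For $C\le4\bar n$, conversion from light to microwaves destroys all entanglement.

To reach the limit, the optical polarization has to match the precession at every point. Inside a large sphere the WGMs are almost linearly polarized [7]. With circular precession, linearly polarized fields realize at most half of $C$. Matching becomes possible if the magnet is instead a thin film on the surface of a transparent guide.

Let the film have normal $y$ and magnetization along $z$, and let the light travel along $x$. The Kittel mode precesses on the ellipse $(1,ir)$ in the $xy$ plane, with $0<r\le1$ set by the bias field. The transverse-magnetic (TM) field in the film has polarization $(-i\rho,1)$. The real number $\rho$ is set by the propagation constant and changes sign with the propagation direction, which is the spin-orbit coupling of the guided photons. For a transverse-electric (TE) pump and Faraday coupling, the squared anti-Stokes and Stokes matrix elements, relative to their largest possible value, are

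$$
\xi_\pm=\frac{(1\pm\rho r)^2}{(1+\rho^2)(1+r^2)}. \tag{5}
$$

Choosing $\rho=r$ gives $\xi_+=1$. With suitable external couplings, both relations in Eq. (2) then become equalities in the thin-film limit (Supplement B). In particular, at $\bar n=0$ the threshold $C>8$ is necessary and sufficient.

Choosing $\rho=1/r$ instead removes the Stokes matrix element for one propagation direction and the anti-Stokes element for the other. This is the magnon counterpart of the perfect chirality of elliptical dipoles [16]. For circular precession the two choices coincide. The complete polarization selection rule envisaged in Ref. [1] and the optimal conversion are then obtained in the same device.

Pulsed pumping reduces the average heat load, so we also ask how much energy one conversion must dissipate. Consider a circularly precessing Kittel mode of total spin $S=sV$, with Stokes scattering suppressed, and let the magnet absorb $N_p$ pump photons in total. For any pump envelope and any time-dependent passive couplers, in either direction,

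$$
\eta\le\frac{N_p}{N_p+S(\alpha/\theta)^2}. \tag{6}
$$

This bound does not involve the magnon linewidth, and it is attained when that linewidth is negligible (Supplement C).

For the YIG constants of Ref. [1] and $\gamma/2\pi=1$ MHz, $C=8$ corresponds to an absorbed power density of 1.1 μW/μm³, or an intensity of 36 MW/cm². The Kittel mode of the 750-μm sphere of Ref. [1] would need about 240 W, whatever optical and microwave design surrounded it. Equation (6) requires 85 fJ per cubic micrometre for $\eta=1/2$. The Cotton–Mouton effect lowers these figures by a factor of about two. Supplement C compares the limit with published projections, two of which lie above it.

The results assume that the magnetization changes only the lossless part of the permittivity and that no other nonlinearity contributes. They do not cover phonon-assisted conversion, squeezed auxiliary inputs, or teleportation with classical feed-forward. Attainment assumes that the surrounding resonators add no loss, and it refers to the centre of the conversion band.

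In conclusion, we have found the optimal performance of magneto-optical conversion over all passive structures, for a continuous pump of given intensity and, for the Kittel mode, for a pulse of given absorbed energy. The optimum is reached when the polarization of spin-orbit coupled photons is matched to the magnetic precession. Beyond that point, further gains at fixed absorbed power density require a material with a larger value of $\theta^2/(\alpha^2\gamma s)$.

---

# Supplemental Material

**Table S1.** Notation.

| Quantity | Symbol |
|---|---|
| Pump, anti-Stokes and Stokes fields | $\mathbf E_p,\ \mathbf E_+,\ \mathbf E_-$ |
| Equilibrium direction and precession amplitude | $\mathbf m_0,\ \mathbf u$ |
| Refractive index and absorptive permittivity of the magnet | $n,\ \epsilon''$ |
| Vacuum wavenumber of the light | $k_0$ |
| Magneto-optical tensor and its norm | $\mathsf K(\mathbf u),\ K$ |
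| Figure of merit $K/\epsilon''=2\theta/\alpha$ | $F$ |
| Incoming and outgoing channel amplitudes | $v,\ w$ |
| Rates at which scattering creates sideband photons | $J_\pm$ |
| Rates associated with sideband absorption and Gilbert damping | $A,\ B$ |
| Ratios of external to intrinsic decay rates | $h_o,\ h_m$ |

## Supplement A: Proof of the conversion limit

### Model and balance of quanta

We write the optical field and the unit vector along the magnetization as

$$
\mathbf E=\left(\mathbf E_p+\mathbf E_+e^{-i\Omega t}+\mathbf E_-e^{i\Omega t}\right)e^{-i\omega_pt}+\text{c.c.},\qquad
\mathbf m=\mathbf m_0+\left(\mathbf u\,e^{-i\Omega t}+\text{c.c.}\right).
$$

Here $\mathbf E_p(\mathbf r)$ and $\mathbf m_0(\mathbf r)$ form the self-consistent pumped state, and $\mathbf u\cdot\mathbf m_0=0$. We linearize in $\mathbf E_\pm$ and $\mathbf u$. No mode expansion is made, and $\mathbf u$ may have any ellipticity.

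A tilt $\delta\mathbf m$ changes the relative permittivity by $\mathsf K(\delta\mathbf m)=\sum_j\mathsf K_j\,\delta m_j$, where the matrices $\mathsf K_j$ are Hermitian. We extend $\mathsf K$ linearly to complex arguments, so that $\mathsf K(\mathbf u)^\dagger=\mathsf K(\mathbf u^*)$. Both $\mathsf K$ and $\epsilon''$ are taken as constant between $\omega_p-\Omega$ and $\omega_p+\Omega$.

There are three sectors: the anti-Stokes field ($+$), the Stokes field ($-$), and everything oscillating at $\Omega$ ($m$), which includes the microwave circuit. The sidebands are driven by the induced polarizations. The magnetization is driven by the force derived from the magneto-optical energy. Divided by $\hbar$, these sources are

$$
\mathbf f_+=\frac{\epsilon_0}{\hbar}\mathsf K(\mathbf u)\mathbf E_p,\qquad
\mathbf f_-=\frac{\epsilon_0}{\hbar}\mathsf K(\mathbf u^*)\mathbf E_p,\qquad
(\mathbf f_m)_j=\frac{\epsilon_0}{\hbar}\left(\mathbf E_p^*\cdot\mathsf K_j\mathbf E_++\mathbf E_-^*\cdot\mathsf K_j\mathbf E_p\right). \tag{S1}
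$$

The gyroscopic, exchange, dipolar and anisotropy terms do no work over a cycle. The same is true of the static stiffness induced by the pump. None of them will appear below.

Absorption removes a power density $2\omega\epsilon_0\epsilon''|\mathbf E|^2$ from a wave of amplitude $\mathbf E$ and frequency $\omega$. Gilbert damping removes $\alpha_G\hbar s\,\overline{|\dot{\mathbf m}|^2}=2\alpha_G\hbar s\Omega^2|\mathbf u|^2$. Dividing by the energies of the quanta and setting $D_o=2\epsilon_0\epsilon''/\hbar$, we define

$$
p(\mathbf r)=D_o|\mathbf E_p|^2,\qquad A=D_o\int|\mathbf E_+|^2,\qquad B=\gamma s\int|\mathbf u|^2. \tag{S2}
$$

All spatial integrals run over the magnet.

We use the standard Langevin description, in which every loss is an input–output channel on the same footing as the physical ports [17]. Suppose a field component $\varphi$ loses quanta at the rate density $D|\varphi|^2$. It is then attached at each point to a channel whose amplitudes obey

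$$
w=v+i\sqrt D\,\varphi. \tag{S3}
$$

Radiation, and any further loss in the magnet or its surroundings, add more channels. All channels other than the signal inputs are in independent thermal or vacuum states.

With these channels included, each sector conserves energy. Its net outgoing flux of quanta equals the work rate of its source divided by the energy of one quantum, which is $-2\,\mathrm{Im}\int\varphi^*f$. Define $J_\pm=-2\,\mathrm{Im}\int\mathbf E_\pm^*\cdot\mathbf f_\pm$. Equation (S1) gives

$$
\mathbf u^*\cdot\mathbf f_m=(\mathbf E_+^*\cdot\mathbf f_+)^*+\mathbf E_-^*\cdot\mathbf f_-,
$$

so every solution satisfies the Manley–Rowe relations

$$
\|w_\pm\|^2-\|v_\pm\|^2=J_\pm,\qquad \|w_m\|^2-\|v_m\|^2=J_--J_+. \tag{S4}
$$

The norms sum over all channels of a sector.

### Local bound on the scattering rate

Let $K$ be the maximum of $|\mathbf e'^*\cdot\mathsf K(\mathbf u)\mathbf e|$ over the magnet and over complex unit vectors $\mathbf e$, $\mathbf e'$ and $\mathbf u\perp\mathbf m_0$. We set $\theta=k_0K/2n$. Since $\alpha=k_0\epsilon''/n$, we have $F=K/\epsilon''=2\theta/\alpha$.

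To evaluate $K$, take the usual magneto-optical permittivity $iK_F\,\mathbf m\times{}+K_C\,\mathbf m\mathbf m^{T}$ and choose $\hat{\mathbf z}$ along $\mathbf m_0$. The operator $\Lambda=i\hat{\mathbf z}\times$ is Hermitian on the transverse plane, with eigenvalues $\pm1$ on the two circular polarizations. In terms of it,

$$
\mathsf K(\mathbf u)\mathbf E=E_z\,(K_C-K_F\Lambda)\mathbf u+\hat{\mathbf z}\,\left[(K_C+K_F\Lambda)\mathbf u\right]\cdot\mathbf E_\perp. \tag{S5}
$$

The two terms are orthogonal, so $K=|K_F|+|K_C|$. Thus $\theta$ is the sum of the magnitudes of the Faraday and Cotton–Mouton constants.

Equation (S5) also gives the factor of one half quoted in the main text. If $\mathbf u$ is circular and $\mathbf e,\mathbf e'$ are real, then $|\mathbf u\cdot\mathbf e_\perp|=|\mathbf e_\perp|/\sqrt2$. The matrix element is then at most $K(|e_z||\mathbf e'_\perp|+|e'_z||\mathbf e_\perp|)/\sqrt2\le K/\sqrt2$.

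For arbitrary fields, the definition of $K$ gives $|J_+|\le FD_o\int|\mathbf E_+||\mathbf E_p||\mathbf u|$. The Cauchy–Schwarz inequality then yields

$$
J_+^2\le F^2A\int p(\mathbf r)|\mathbf u|^2\le C\,AB. \tag{S6}
$$

Only the last step uses the maximum of $p(\mathbf r)$. If the magnetization moves in a single profile $\mathbf u_0$, the maximum may be replaced by $\int p|\mathbf u_0|^2/\int|\mathbf u_0|^2$. For the Kittel mode this is the volume average.

### Efficiency and noise

Collect the incoming annihilation operators of the $+$ and $m$ sectors and the incoming creation operators of the $-$ sector into a vector $\hat v$. Define $\hat w$ likewise for the outgoing operators. Stability gives a linear relation $\hat w=U\hat v$. The outgoing operators obey the canonical commutation relations, so

$$
U\sigma U^\dagger=\sigma,
$$

where $\sigma$ equals $+1$ on the $+$ and $m$ sectors and $-1$ on the $-$ sector.

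An output mode is an operator $\hat c=\langle e,\hat w\rangle$, with $e$ supported on physical ports and $\langle e,\sigma e\rangle=1$. Consider the classical solution with incoming amplitudes $v=\sigma U^\dagger e$. Its outgoing amplitudes are $w=Uv=\sigma e$. It is the output mode traced backwards in time, a construction also used for optical memories [18]. This solution has three useful properties.

(i) Since $\hat c=\langle\sigma v,\hat v\rangle$, the weight of input $j$ in the output mode is $|v_j|^2$. Hence $\eta$ is the sum of $|v_j|^2$ over the signal ports.

(ii) Nothing leaves through the loss channels. By Eq. (S3), the total weight of the anti-Stokes absorption channels is therefore $A$, and that of the Gilbert channels is $B$. Both are evaluated on this solution.

(iii) A channel of occupation $n_j$ contributes $n_j|v_j|^2$ to $N$, or $(1+n_j)|v_j|^2$ if it belongs to the Stokes sector. Thus $N\ge\bar nB+\|v_-\|^2$, which we write as

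$$
\eta-\|v_-\|^2\ge\tau+\bar nB. \tag{S7}
$$

Adding the $+$ and $m$ relations in Eq. (S4) and subtracting the $-$ relation gives $\|v_+\|^2+\|v_m\|^2-\|v_-\|^2=1$. The signal, absorption and Gilbert channels are distinct, so $\|v_+\|^2+\|v_m\|^2\ge\eta+A+B$. With Eq. (S7), in either direction of conversion,

$$
\tau+A+(1+\bar n)B\le1. \tag{S8}
$$

From here on we assume $\tau>0$.

*Microwave to light.* Now $e_m=0$, and the signal enters the $m$ sector, so $\|v_m\|^2\ge\eta+B$. Equations (S4) and (S7) give

$$
J_+=\|v_m\|^2+\|e_-\|^2-\|v_-\|^2\ge\tau+(1+\bar n)B\equiv Y>0.
$$

By Eq. (S6), $AB\ge Y^2/C$. By Eq. (S8), $Y+A\le1$, and therefore $\tau(Y+A)\le\tau=Y-(1+\bar n)B$. Rearranging and using the inequality of arithmetic and geometric means,

$$
(1-\tau)Y\ge\tau A+(1+\bar n)B\ge2\sqrt{\tau(1+\bar n)AB}\ge2Y\sqrt{\tau(1+\bar n)/C}. \tag{S9}
$$

Dividing by $Y$ shows that $\tau<1$ and proves the first inequality of Eq. (2). We have allowed $e_-\neq0$. The bound therefore also covers a receiver that combines the two sidebands in a two-mode squeezer to cancel Stokes noise.

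*Light to microwave.* Now $e_\pm=0$, and the signal enters the $+$ sector. Equations (S4) and (S7) give

$$
|J_+|=\|v_+\|^2\ge\eta+A\ge\tau+A+\bar nB\equiv Y>0.
$$

Again $AB\ge Y^2/C$. Equation (S8) now reads $Y+B\le1$, so $\tau(Y+B)\le\tau=Y-A-\bar nB$. Hence

$$
(1-\tau)Y\ge A+(\tau+\bar n)B\ge2Y\sqrt{(\tau+\bar n)/C}, \tag{S10}
$$

which proves the second inequality of Eq. (2).

For $\bar n=0$, either inequality is equivalent to $\sqrt{1+C}\ge(1+\tau)/(1-\tau)$, which is Eq. (3). The efficiency depends only on $U$ and not on the bath occupations. Without Stokes scattering we may therefore evaluate it with empty baths, for which $N=0$. Equation (3) then bounds $\eta$ itself.

### Consequences for quantum communication

Let $T$ be the matrix from all signal inputs to all anti-Stokes output ports, or to all microwave output ports. Let $\mathsf N$ be the normally ordered covariance matrix of the output noise. A pair $(T,\mathsf N)$ describes a phase-insensitive Gaussian channel exactly when $\mathsf N\ge0$ and $\mathsf N\ge TT^\dagger-1$.

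Let $\tau_*$ be the largest $\tau\in(0,1)$ allowed by Eq. (2). The proof above applies to every output mode, so $TT^\dagger-\mathsf N\le\tau_*$. It follows that $(T/\sqrt{\tau_*},\mathsf N/\tau_*)$ is also a channel. The converter equals this channel followed by a pure loss of transmissivity $\tau_*$ on each output mode, as in the single-mode decomposition of Ref. [15].

A pure-loss channel has quantum capacity $\max\{0,\log_2[\tau_*/(1-\tau_*)]\}$ per mode [19], and the converter cannot exceed this. Setting $\tau_*=1/2$ in Eq. (2) gives Eq. (4).

For conversion from light to microwaves with $C\le4\bar n$, no positive $\tau$ is allowed, so $\mathsf N\ge TT^\dagger$. The converter can then be imitated by heterodyne detection followed by preparation of coherent states, which adds noise $TT^\dagger$, together with further classical noise. It therefore breaks entanglement.

## Supplement B: A converter that attains the limit

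### Polarization matching in a thin film

The structure is planar, and fluxes are counted per unit area. A transparent cladding of index $n_b<n$ fills $y<0$. The magnet occupies $0<y<d$ and is magnetized along $z$. Above it lie a transparent guiding layer, a spacer of index $n_b$, and a coupling prism.

The optical fields vary as $e^{-i\beta x}$ with $|\beta|>n_bk_0$. The thickness of the guide is chosen to give a single TM resonance, at $\omega_p+\Omega$, for the desired $\beta$. The thickness of the spacer sets its external coupling. A lossless microwave resonator tuned to $\Omega$ sets the external coupling of the Kittel mode.

The TE pump need not be resonant, because Eq. (2) refers to the field in the film. If desired, it can be made resonant and critically coupled through the $zz$ permittivities of the upper layers, which the TM wave does not sense. All of the incident pump is then absorbed in the film.

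We describe this structure by coupled-mode theory. At fixed $\tau$ and $\bar n$, its corrections vanish with $k_0d$, $\epsilon''/n^2$ and $\alpha_G$, and the limit is attained in this sense. For YIG the last two parameters are about $3\times10^{-7}$ and $10^{-4}$. The optical linewidth is proportional to $d$, so the Stokes sideband, which is detuned by $2\Omega$, drops out. Exchange moves the standing spin waves out of resonance as $d\to0$.

For a TM wave with magnetic field $H\hat{\mathbf z}$, Ampère's law gives

$$
(E_x,E_y)=\frac{(i\partial_yH,\,-\beta H)}{\omega\epsilon_0\epsilon}.
$$

In the cladding $H\propto e^{qy}$ with $q=(\beta^2-n_b^2k_0^2)^{1/2}$. Both $H$ and $E_x$ are continuous at $y=0$. Inside the film, therefore,

$$
(E_x,E_y)\propto(-i\rho,1)+O(k_0d),\qquad \rho=\frac{n^2}{n_b^2}\,\frac q\beta. \tag{S11}
$$

A prescribed $\rho$ with $0<|\rho|<n^2/n_b^2$ is obtained at

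$$
|\beta|=n_bk_0\left(1-\rho^2n_b^4/n^4\right)^{-1/2}, \tag{S12}
$$

with $\beta$ of the same sign as $\rho$. The guide and the prism must have indices above $|\beta|/k_0$. For YIG ($n=2.19$) with silica cladding ($n_b=1.44$), circular polarization requires $|\beta|=1.60\,k_0$, which a silicon nitride guide can supply. The static magneto-optical terms shift $\rho$ by $O(K/n^2)$, and a small change of $\beta$ compensates for this.

The linearized Landau–Lifshitz equation of the film is

$$
\dot m_x=-(\omega_H+\omega_M)m_y,\qquad \dot m_y=\omega_Hm_x.
$$

Here $\omega_H$ is the Larmor frequency in the bias field, and $\omega_M$ is that of the demagnetizing field less any perpendicular anisotropy field. Thus $\Omega^2=\omega_H(\omega_H+\omega_M)$, and $\mathbf u\propto(1,ir)$ with $r=\omega_H/\Omega$.

Take $\mathbf E_p\parallel\hat{\mathbf z}$ and $K_C=0$. The anti-Stokes source is proportional to $\mathbf u\times\hat{\mathbf z}\propto(-ir,1)$. The Stokes source is proportional to $\mathbf u^*\times\hat{\mathbf z}\propto(ir,1)$. Their Hermitian products with $(-i\rho,1)$ are $1+\rho r$ and $1-\rho r$. Normalizing gives Eq. (5). Reversing the propagation changes the sign of $\rho$ and exchanges $\xi_+$ and $\xi_-$.

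If $K_C\ne0$, choose the anisotropy so that $\omega_M=0$. Then $r=1$ and $\Lambda\mathbf u=\mathbf u$. By Eq. (S5), a TE pump with a TM sideband at $\rho=1$ has matrix element $|K_C-K_F|$. A TM pump at $\rho=-1$ with a resonant TE sideband has $|K_C+K_F|$. One of these equals $K$, so perfect matching remains possible.

### Choice of the external couplings

Let $\mathbf e_0$ and $\mathbf u_0$ be the sideband and Kittel profiles, each normalized to one quantum. The pumped coupling rate and the intrinsic decay rates are

$$
G=\frac{\epsilon_0}{\hbar}\left|\int\mathbf e_0^*\cdot\mathsf K(\mathbf u_0)\mathbf E_p\right|,\qquad
\kappa_i=D_o\int|\mathbf e_0|^2,\qquad \gamma_i=\gamma s\int|\mathbf u_0|^2.
$$

As $d\to0$, all three fields become uniform across the film. For matched polarizations the normalizations then cancel, and

$$
\frac{4G^2}{\kappa_i\gamma_i}\to\frac{K^2}{\epsilon''^2}\,\frac{D_o|\mathbf E_p|^2}{\gamma s}=C. \tag{S13}
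$$

Let the external decay rates be $h_o\kappa_i$ and $h_m\gamma_i$. On resonance, the sideband and magnon amplitudes $a$ and $b$ obey, up to phase conventions for the inputs,

$$
\begin{aligned}
\tfrac12(1+h_o)\kappa_i\,a+iGb&=\sqrt{h_o\kappa_i}\,v_{\rm opt}+\sqrt{\kappa_i}\,v_{\rm abs},\\
\tfrac12(1+h_m)\gamma_i\,b+iGa&=\sqrt{h_m\gamma_i}\,v_{\rm MW}+\sqrt{\gamma_i}\,v_{\rm Gil}.
\end{aligned}
$$

The determinant is $\kappa_i\gamma_i\Delta/4$, where $\Delta=(1+h_o)(1+h_m)+C$. Let the Gilbert channel have occupation $\bar n$ and the other idle inputs be empty. Solving the two equations gives

$$
\eta=\frac{4Ch_oh_m}{\Delta^2},\qquad N_{\rm opt}=\frac{4\bar nCh_o}{\Delta^2},\qquad N_{\rm MW}=\frac{4\bar nh_m(1+h_o)^2}{\Delta^2}, \tag{S14}
$$

where $N_{\rm opt}$ and $N_{\rm MW}$ are the noise at the optical and microwave outputs. For a target $\tau\in(0,1)$, choose

$$
h_o=\frac{1+\tau}{1-\tau},\qquad h_m=\frac{1+\tau+2\bar n}{1-\tau}. \tag{S15}
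$$

Then $(1+h_o)(1+h_m)=4(1+\bar n)/(1-\tau)^2$.

For conversion from microwaves to light, set $C=4\tau(1+\bar n)/(1-\tau)^2$. This gives $\Delta=4(1+\bar n)(1+\tau)/(1-\tau)^2$. Since $h_m-\bar n=(1+\bar n)h_o$,

$$
\eta-N_{\rm opt}=\frac{4C(1+\bar n)h_o^2}{\Delta^2}=\tau.
$$

For the opposite direction, set $C=4(\tau+\bar n)/(1-\tau)^2$. This gives $\Delta=4h_m/(1-\tau)$ and $Ch_o-\bar n(1+h_o)^2=4\tau h_m/(1-\tau)^2$. Hence

$$
\eta-N_{\rm MW}=\frac{4h_m\left[Ch_o-\bar n(1+h_o)^2\right]}{\Delta^2}=\tau.
$$

Both bounds in Eq. (2) are thus attained for every $\tau$ and $\bar n$. At $\bar n=0$ the device is a pure-loss channel, whose capacity is positive for $C>8$. An additional optical loss rate $\kappa_x$ outside the film would multiply the realized cooperativity by $\kappa_i/(\kappa_i+\kappa_x)$.

## Supplement C: Pulsed conversion and estimates for YIG

### Minimum absorbed pump energy

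We now keep only a circularly precessing Kittel mode, for which $|\mathbf u|^2=|b|^2/S$, and we omit Stokes scattering. The pump envelope is arbitrary. The optical and microwave networks may depend on time, provided that they conserve quanta once their loss channels are included. We take $\mathsf K$ and $\epsilon''$ as constant over the bandwidth of the pulses. The map $U$ between temporal modes is then unitary.

Let $\Phi(t)=\int p(\mathbf r,t)$ be the rate at which pump photons are absorbed, and define

$$
\Gamma(t)=\frac{F^2\Phi(t)}{S},\qquad W=\int\Gamma\,dt=\frac{F^2N_p}{S}.
$$

Equation (6) is the statement $\eta\le W/(W+4)$.

As before, take the solution whose only outgoing wave is the normalized output mode. Let $j(t)$ be the instantaneous conversion rate in the direction of interest, and let $\ell(t)=D_o\int|\mathbf E_+|^2$. In this subsection $J$ and $A$ denote the time integrals of $j$ and $\ell$. The first inequality of Eq. (S6) holds at each instant and reads $j^2\le\Gamma\ell\,|b|^2$.

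Suppose that a function $X(t)\ge|b(t)|^2$ satisfies $|\dot X|=|j|$. For every $\delta>0$ we then have $|d\sqrt{X+\delta}/dt|\le\frac12\sqrt{\Gamma\ell}$. Integrating, applying the Cauchy–Schwarz inequality and letting $\delta\to0$ gives

$$
\left|\sqrt{X(\infty)}-\sqrt{X(-\infty)}\right|\le\tfrac12\sqrt{WA}. \tag{S16}
$$

*Microwave to light.* In this solution no quanta leave the $m$ sector through its channels. Every quantum present there at time $t$ must be converted later, so $X(t)=\int_t^\infty j\,dt'\ge|b(t)|^2$. Equation (S16) gives $A\ge4J/W$. The optical balance gives $J+A\le1$, and the balance of the $m$ sector gives $\eta\le J$. Hence $\eta\le W/(W+4)$.

*Light to microwave.* Here $J=\|v_+\|^2\ge\eta+A$, and a total of $1-J$ quanta enter the $m$ sector through its channels. We may therefore take $X(t)=1-J+\int_{-\infty}^tj\,dt'$. With $\lambda=\sqrt{1-J}$, Eq. (S16) gives $A\ge4(1-\lambda)^2/W$. Hence

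$$
\eta\le1-\lambda^2-\frac4W(1-\lambda)^2\le\frac W{W+4},
$$

where the maximum occurs at $\lambda=4/(W+4)$. This proves Eq. (6).

To attain the bound, use the matched film with $r=1$, negligible Gilbert damping and tunable couplers. First absorb the microwave photon into the Kittel mode, using the time reverse of its emission waveform, and close the microwave port. Then apply a pump pulse of area $W$ that is long and weak enough for the optical mode to follow adiabatically.

By Eq. (S13), $4G^2/\kappa_i=\Gamma$. The magnon therefore decays at the rate $\Gamma/(1+h_o)$, and a fraction $h_o/(1+h_o)$ of this flux reaches the optical port. Let $\zeta=\int^t\Gamma\,dt'$ run from $0$ to $W$, and vary the coupler as

$$
1+h_o=\tfrac12(W+4-\zeta).
$$

The decay equation $d|b|^2/d\zeta=-|b|^2/(1+h_o)$ gives $|b|=(W+4-\zeta)/(W+4)$. The efficiency is

$$
\eta=\int_0^W\frac{h_o|b|^2}{(1+h_o)^2}\,d\zeta=\frac{2}{(W+4)^2}\int_0^W(W+2-\zeta)\,d\zeta=\frac W{W+4}. \tag{S17}
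$$

The coupled-mode equations are reciprocal, so the reversed sequence gives the same efficiency in the other direction.

### Comparison with published designs

From Ref. [1] we take $\theta=3.77$ rad/cm, $\alpha=0.03$ cm⁻¹ and $\hbar\omega_p=1.28\times10^{-19}$ J. We use $s=1.05\times10^{28}$ m⁻³, which counts the $2.1\times10^{28}$ spins per cubic metre of that work as spin one half. With this value, $\theta(c/n)/\sqrt S$ reproduces its coupling constant of $2\pi\times5.4$ Hz. We set $\gamma/2\pi=1$ MHz.

These values give $F=251$. The condition $C=1$ corresponds to an absorbed power density $\hbar\omega_p\gamma s/F^2=0.134$ μW/μm³, or an intensity of 4.5 MW/cm². The energy scale of Eq. (6) is $\hbar\omega_ps(\alpha/\theta)^2=85$ fJ/μm³. The constants of Ref. [7], which include the Cotton–Mouton effect, give $\theta=5.5$ rad/cm and lower all three figures by a factor of 2.1.

Table S2 applies Eq. (3) to three Kittel-mode devices, assuming that all of the quoted pump power is absorbed in the magnet.

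**Table S2.** Limits on the anti-Stokes efficiency when Stokes gain is negligible. The last row uses $\alpha=0.1$ cm⁻¹ from Ref. [10], together with the favourable values $\theta=5.5$ rad/cm and $s=7.5\times10^{27}$ m⁻³.

| Device | $V$ (μm³) | Power | $C$ | Limit on $\eta$ | Quoted efficiency |
|---|---|---|---|---|---|
| Sphere of Ref. [1] | $2.2\times10^8$ | 0.3 mW | $1.0\times10^{-5}$ | $2.5\times10^{-6}$ | $7\times10^{-14}$ (measured) |
| Disk proposed in Ref. [1] | $4.9\times10^6$ | 20 mW | 0.030 | $7.5\times10^{-3}$ | $3\times10^{-2}$ (projected) |
| 5-μm-radius disk of Ref. [10] | 79 | 0.1 mW | 2.6 | 0.31 | 1 (predicted) |

Reference [1] quotes its efficiencies for the Stokes process, but its weak-coupling expressions give the same values for the anti-Stokes process. For these material parameters, its projection lies about four times above the limit. The unit value of Ref. [10] can be understood as an internal efficiency, but it cannot be reached from port to port at that absorbed power. The measured efficiency of the sphere lies more than seven orders of magnitude below the limit for its volume and pump power.
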